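\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\BF}{\mathcal{B}_{\mathrm F}}
\newcommand{\kF}{k_{\mathrm F}}
\newcommand{\kFL}{k_{\mathrm F,L}}
\newcommand{\Bel}{(\mathrm{Bel})}
\newcommand{\exc}{(\mathrm{exc})}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title{A Short Proof of Belyakov's Formula\\ for a Low-Energy State of the Dilute Fermi Gas}
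\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedikter, Giacomelli, Lauritsen and Lill proved that a trial state attaining the Huang--Yang energy of the dilute spin-$1/2$ Fermi gas has, on a mesoscopic scale, the momentum distribution predicted by Belyakov. We give a short proof of their theorem, in which we expand the annihilation operator in place of the observable. The proof removes one of their two error terms and so controls the momentum distribution in $L^1$.
\end{abstract}

\tableofcontents

\section{Introduction}

At low density, many properties of a repulsive Fermi gas are expected to depend on the interaction only through its scattering length $a$. This paper is about one of them, the distribution of momenta. The system consists of $N$ fermions of spin $1/2$ on the torus $\Lambda=[-L/2,L/2]^3$, with Hamiltonian
\begin{equation}
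H_N:=-\sum_{j=1}^N\Delta_{x_j}+\sum_{1\le i<j\le N}V(x_i-x_j)\;,
\end{equation}
where $V$ is obtained by periodizing a potential $V_\infty\ge0$ on $\RRR^3$. Let $\mathfrak h(N_\uparrow,N_\downarrow)\subset\bigwedge^NL^2(\Lambda,\mathbb C^2)$ be the sector with $N_\sigma$ particles of spin $\sigma$, and let $E_L(N_\uparrow,N_\downarrow)$ be the ground state energy in this sector. We let $L\to\infty$ with $N_\sigma/L^3\to\rho_\sigma>0$, and the total density $\rho:=\rho_\uparrow+\rho_\downarrow$ is small. As usual the shells are closed:
\[
N_\sigma=|\BF^\sigma|\;,\qquad
\BF^\sigma:=\Big\{k\in\tfrac{2\pi}L\mathbb Z^3:|k|\le\kFL^\sigma\Big\}\;,\qquad
\lim_{L\to\infty}\kFL^\sigma=\kF^\sigma:=(6\pi^2\rho_\sigma)^{1/3}\;.
\]

Huang and Yang \cite{HY57} predicted the ground state energy density up to order $a^2\rho^{7/3}$. The term of order $a\rho^2$ was established in \cite{LSS05}, and by bosonization in \cite{FGHP21}. Giacomelli, Hainzl, Nam and Seiringer proved the full formula, the upper bound in \cite{GHNS24} and the lower bound in \cite{GHNS25}.

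The corresponding prediction for the momentum distribution is due to Belyakov \cite{Bel61}; see \cite{SM80} for a corrected evaluation of his integral. Benedikter, Giacomelli, Lauritsen and Lill \cite{BGLL26} verified it, after averaging over momenta, for the trial state of \cite{GHNS24}. They expand the observable to second order in the two unitary transformations $T_1$ and $T_2$ that define the state. This produces three double commutators with nine terms each, which are split further and estimated in turn. They then bound Belyakov's integral by a case analysis of intersections of annuli.

Our main result is a much shorter proof of the same theorem. It rests on three observations.
\begin{itemize}
\item An occupation number is the squared norm $\|\hat a_{k,\sigma}\psi\|^2$, so it suffices to expand $\hat a_{k,\sigma}$. Commuting a creation or annihilation operator with the generator of $T_2$ gains a factor $\rho^{2/9}$ in operator norm, uniformly in the volume. The Leibniz rule then bounds the remainder of the expansion, and no double commutator has to be normal ordered.
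\item Every term in the generator of $T_1$ creates or annihilates particles of high momentum. One Gr\"onwall estimate for the number of these particles shows that $T_1$ is negligible.
\item At fixed external momentum, the excitations of energy at most $\lambda$ fill a volume $O(\lambda^3)$. This controls the singularity of Belyakov's integral.
\end{itemize}

Several tools are borrowed. Bounding an odd polynomial in fermionic operators by its anticommutator with its adjoint goes back to Bell \cite{Bell62}, and was used for cubic expressions in \cite{CHN23,Chr24}. We combine it with Plancherel's theorem in the manner of \cite[Lemma~3.7]{GHNS25}. The approximation of the transformed $\hat a_{k,\sigma}$ by $\hat a_{k,\sigma}$ plus a cubic term serves as a heuristic in \cite{GHNS25}, and volume-independent norm bounds for fermion fields under a smeared quartic interaction appear in \cite{GNRS20}. The integral representation in Lemma~\ref{lem:rep} is from \cite{GHNS24}. Gr\"onwall estimates for number operators are standard in bosonization, see \cite{BNPSS20,GHNS24}. The volume bound is a version of the phase space count of Fermi liquid theory \cite{Lut61}. We prove all of these tools in the form needed. The only results we quote are the energy asymptotics of \cite{GHNS24,GHNS25}, which \cite{BGLL26} quotes for the same purpose. They play no role in the analysis of the momentum distribution.

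\paragraph{Notation.} Let $\Lambda^*:=\frac{2\pi}L\mathbb Z^3$. For $q\in\RRR^3$, let $[q]$ be the point of $\Lambda^*$ whose cell $[q]+[-\pi/L,\pi/L)^3$ contains $q$. Fourier series are written $f(x)=L^{-3}\sum_{p\in\Lambda^*}\hat f(p)e^{ip\cdot x}$. Sums over momenta run over $\Lambda^*$, and integrals over positions run over $\Lambda$. The spin opposite to $\sigma$ is $\sigma^\perp$. Constants $c,C>0$ do not depend on $L$, $\rho$ or the observable. All estimates are meant for $\rho$ small enough and then for $L$ large enough, depending on the densities. In particular $N\le2\rho L^3$.

\section{Main Result}

Let $n_{q,\sigma}:=\hat a^*_{q,\sigma}\hat a_{q,\sigma}$ be the occupation number of momentum $q$ and spin $\sigma$. Its deviation from the free Fermi gas is measured by
\[
n^{\exc}_{q,\sigma}:=\begin{cases}1-n_{q,\sigma}&\text{if }q\in\BF^\sigma\,,\\ n_{q,\sigma}&\text{if }q\notin\BF^\sigma\,.\end{cases}
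\]
An \emph{averaging function} is a bounded measurable function $g$ on $\RRR^3$, with lattice values $g_L:\Lambda^*\to\mathbb C$ that satisfy $|g_L|\le\|g\|_\infty:=\sup|g|$ and
\begin{equation}\label{eq:sampling}
\lim_{L\to\infty}g_L([q])=g(q)\qquad\text{for almost every }q\in\RRR^3\;.
\end{equation}
If $g$ is continuous almost everywhere, $g_L$ can be its restriction to $\Lambda^*$. For every bounded measurable $g$, the averages over cells satisfy \eqref{eq:sampling} by Lebesgue's differentiation theorem. (In \cite{BGLL26}, $g$ and $g_L$ are called $\cF(g)$ and $\hat g$.) The observables are
\begin{equation}
n^{\exc}_{g,\sigma}:=\frac{(2\pi)^3}{L^3}\sum_{q}g_L(q)\,n^{\exc}_{q,\sigma}\;,\qquad n^{\exc}_g:=\sum_\sigma n^{\exc}_{g,\sigma}\;.
\end{equation}
Belyakov's prediction for their expectation values is $n^{\Bel}_g:=\sum_\sigma n^{\Bel}_{g,\sigma}$, where
\begin{equation}\label{eq:Bel}
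n^{\Bel}_{g,\sigma}:=\frac{a^2}{\pi^4}\int_{\RRR^3}\di p\int\limits_{|r|<\kF^\sigma<|r+p|}\!\!\di r\int\limits_{|r'|<\kF^{\sigma^\perp}<|r'-p|}\!\!\di r'\,
\frac{g(r+p)+g(-r)}{(|r+p|^2-|r|^2+|r'-p|^2-|r'|^2)^2}\;.
\end{equation}

It is useful to write \eqref{eq:Bel} in terms of a density. Substitute
\begin{equation}\label{eq:subst}
(q,q')=(r+p,\,r)\quad\text{in the first term,}\qquad(q,q')=(-r,\,-r-p)\quad\text{in the second.}
\end{equation}
In both cases $p=q-q'$, and we keep this abbreviation. Let $\Gamma_\sigma(q)$ be the set of $(q',r')\in\RRR^6$ such that $q$ and $q'$ lie on opposite sides of the sphere of radius $\kF^\sigma$, and $|r'|<\kF^{\sigma^\perp}<|r'-p|$. Then $n^{\Bel}_{g,\sigma}=\int_{\RRR^3} g(q)\,n^{\Bel}_\sigma(q)\,\di q$ with
\begin{equation}\label{eq:density}
n^{\Bel}_\sigma(q):=\frac{a^2}{\pi^4}\int_{\Gamma_\sigma(q)}\frac{\di q'\di r'}{\cE^2}\;,\qquad
\cE:=\big||q|^2-|q'|^2\big|+|r'-p|^2-|r'|^2\;.
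\end{equation}
The function $n^{\Bel}_\sigma$ is radial.

\begin{theorem}[Main Result]\label{thm:main}
Let $V_\infty\in L^2(\RRR^3)$ be non-zero, non-negative, radial and of compact support, and let $C_0^{-1}\le\rho_\uparrow/\rho_\downarrow\le C_0$ for a fixed $C_0$. For small $\rho$ there is a normalized state $\Psi\in\mathfrak h(N_\uparrow,N_\downarrow)$ with the following properties.
\begin{enumerate}
\item Its energy satisfies
\begin{equation}\label{eq:energy}
\limsup_{L\to\infty}\frac1{L^3}\big|\langle\Psi,H_N\Psi\rangle-E_L(N_\uparrow,N_\downarrow)\big|\le C\rho^{\frac73+\frac1{120}}\;.
\end{equation}
\item Its excitation density satisfies
\begin{equation}\label{eq:L1}
\limsup_{L\to\infty}\sum_\sigma\int_{\RRR^3}\Big|\langle\Psi,n^{\exc}_{[q],\sigma}\Psi\rangle-n^{\Bel}_\sigma(q)\Big|\,\di q\le C\rho^{\frac53+\frac19}\;.
\end{equation}
For every averaging function $g$,
\begin{equation}\label{eq:main}
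\limsup_{L\to\infty}\big|\langle\Psi,n^{\exc}_g\Psi\rangle-n^{\Bel}_g\big|\le C\|g\|_\infty\,\rho^{\frac53+\frac19}\;,
\end{equation}
and the same holds for each spin separately.
\end{enumerate}
Moreover, for $g\ge0$,
\begin{equation}\label{eq:twosided}
c\rho_\sigma^{\frac53}\int_{\RRR^3}\frac{g(\kF^\sigma p)}{1+|p|^4}\,\di p\le n^{\Bel}_{g,\sigma}\le C\rho_\sigma^{\frac53}\int_{\RRR^3}\frac{g(\kF^\sigma p)}{1+|p|^4}\,\di p\;.
\end{equation}
\end{theorem}

\begin{remark}[Comparison]
This is \cite[Theorem~2.1]{BGLL26} with a stronger second part. There $g$ must also be in $L^2$, and \eqref{eq:main} carries the further error $C_\kappa\rho^{2-\kappa}\|g\|_2$. Our constants in \eqref{eq:L1} and \eqref{eq:main} are also independent of $C_0$.
\end{remark}

\begin{remark}[Hypotheses]
We have written out three conventions that are implicit in \cite{BGLL26}. The lower bound in \eqref{eq:twosided} is false if $V_\infty=0$. It also fails as $\rho_{\sigma^\perp}/\rho_\sigma\to0$, and comparable densities are assumed in \cite{GHNS25} as well. Finally, a condition like \eqref{eq:sampling} is needed to pass from lattice sums to integrals. Without it one could make $g$ vanish on all the lattices, which form a null set, and leave $n^{\Bel}_g$ unchanged.
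\end{remark}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. It resolves the momentum distribution on scales much smaller than the Fermi momentum, as in \cite{BGLL26}.

\begin{corollary}\label{cor:main}
Let $0<\alpha<1/27$ and $|q|\le C\rho^{1/3}$. Let $g$ be the indicator function of the ball of radius $\rho_\sigma^{1/3+\alpha}$ around $q$. In the setting of Theorem~\ref{thm:main},
\[
c\rho^{\frac53+3\alpha}\le n^{\Bel}_{g,\sigma}\le C\rho^{\frac53+3\alpha}\;,\qquad
\limsup_{L\to\infty}\bigg|\frac{\langle\Psi,n^{\exc}_{g,\sigma}\Psi\rangle}{n^{\Bel}_{g,\sigma}}-1\bigg|\le C\rho^{\frac19-3\alpha}\;.
\]
\end{corollary}

\subsection{Proof of Corollary~\ref{cor:main}}

The function $g(\kF^\sigma\,\cdot)$ is the indicator of a ball of volume $c\rho_\sigma^{3\alpha}$ contained in $\{|p|\le C\}$. So \eqref{eq:twosided} gives the first claim. The second follows on dividing the single-spin version of \eqref{eq:main} by $n^{\Bel}_{g,\sigma}$.\qed

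\section{Notation and Trial State}

\subsection{Second Quantization}

Let $\cF_{\mathrm f}$ be the fermionic Fock space over $L^2(\Lambda,\mathbb C^2)$, with vacuum $\Omega$. The operator $\hat a_{k,\sigma}$ annihilates the plane wave $L^{-3/2}e^{ik\cdot x}$ with spin $\sigma$, and we call $(k,\sigma)$ a \emph{mode}. The canonical anticommutation relations (CAR) are $\{\hat a_{k,\sigma},\hat a^*_{k',\sigma'}\}=\delta_{k,k'}\delta_{\sigma,\sigma'}$ and $\{\hat a_{k,\sigma},\hat a_{k',\sigma'}\}=0$.

The \emph{field} with spin $\sigma$ and finitely supported \emph{symbol} $f:\Lambda^*\to\mathbb C$ is
\begin{equation}
A(x):=L^{-3/2}\sum_kf(k)e^{ik\cdot x}\,\hat a_{k,\sigma}\;.
\end{equation}
Its modes are the $(k,\sigma)$ with $f(k)\ne0$. By the CAR, its operator norm is given by
\begin{equation}
\|A(x)\|^2=\|f\|_2^2:=L^{-3}\sum_k|f(k)|^2\;.
\end{equation}
We will use Plancherel's theorem for vector-valued functions $\Phi\in L^2(\Lambda,\cF_{\mathrm f})$:
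\begin{equation}\label{eq:Plancherel}
\sum_k\Big\|L^{-3/2}\int\di x\,e^{\pm ik\cdot x}\Phi(x)\Big\|^2=\int\di x\,\|\Phi(x)\|^2\;.
\end{equation}

\subsection{Construction of the Trial State}

We recall the state of \cite{GHNS24}. Its parameters are
\begin{equation}
K:=\rho^{2/9}\;,\qquad\varepsilon:=\rho^{2/3+\delta}\;,\qquad\delta:=1/3\;.
\end{equation}
In the notation of \cite{GHNS24} this means $\gamma=1/9$, and $\delta$ lies in the range $[16/63,8/9]$ allowed there. Sections~\ref{sec:prelim} and~\ref{sec:manybody} give \eqref{eq:L1} for any fixed $\delta\ge2/9$. Note that $\kFL^\sigma<K$ for small $\rho$.

Fix a smooth radial function $0\le\zeta\le1$ on $\RRR^3$, equal to $1$ for $|p|\le4$ and to $0$ for $|p|\ge5$. Put $\widehat\chi_<(p):=\zeta(p/K)$ and $\widehat\chi_>:=1-\widehat\chi_<$. Let $\varphi_\infty:\RRR^3\to[0,1]$ solve $2\Delta\varphi_\infty+V_\infty(1-\varphi_\infty)=0$ and vanish at infinity, so that $8\pi a=\int V_\infty(1-\varphi_\infty)$. For $p\ne0$ its Fourier transform is
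\begin{equation}\label{eq:phi}
\hat\varphi(p)=\frac1{2|p|^2}\int_{\RRR^3}V_\infty(x)(1-\varphi_\infty(x))e^{-ip\cdot x}\,\di x\;,\qquad\text{so}\qquad|\hat\varphi(p)|\le\frac{4\pi a}{|p|^2}\;.
\end{equation}

\begin{definition}[Trial State]
The particle--hole transformation $R$ is the unitary that maps $\Omega$ to the filled Fermi balls and satisfies $R^*\hat a_{k,\sigma}R=\hat a^*_{-k,\sigma}$ for $k\in\BF^\sigma$ and $R^*\hat a_{k,\sigma}R=\hat a_{k,\sigma}$ otherwise. Let
\[
b_{p,r,\sigma}:=\ind(r\in\BF^\sigma,\ r+p\notin\BF^\sigma)\,\hat a_{r+p,\sigma}\hat a_{-r,\sigma}
\]
and
\begin{align}
B_1&:=\frac1{L^3}\sum_{p,r,r'}\hat\varphi(p)\widehat\chi_>(p)\,b_{p,r,\uparrow}b_{-p,r',\downarrow}\;,\\
B_2&:=\frac1{L^3}\sum_{p,r,r'}\frac{8\pi a\,\widehat\chi_<(p)}{|r+p|^2-|r|^2+|r'-p|^2-|r'|^2+2\varepsilon}\,b_{p,r,\uparrow}b_{-p,r',\downarrow}\;.\label{eq:B2}
\end{align}
With $T_{j;\lambda}:=\exp(\lambda(B_j-B_j^*))$ and $T_j:=T_{j;1}$, the trial state is $\Psi:=RT_1T_2\Omega$.
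\end{definition}

The subspace $\cF_0:=R^*\mathfrak h(N_\uparrow,N_\downarrow)$ consists of the vectors that have, for each spin, equally many occupied modes inside and outside the Fermi ball. It contains $\Omega$ and is invariant under $b_{p,r,\sigma}$ and $b^*_{p,r,\sigma}$, so $\Psi\in\mathfrak h(N_\uparrow,N_\downarrow)$. There are no domain questions below: $B_2$ is a finite sum, vectors in $\cF_0$ have at most $2N$ particles, and $B_1$ is bounded on $\cF_0$ by \eqref{eq:Q}.

The energy is known. Let
\[
e_{\mathrm{HY}}:=\tfrac35(6\pi^2)^{\frac23}\big(\rho_\uparrow^{5/3}+\rho_\downarrow^{5/3}\big)+8\pi a\rho_\uparrow\rho_\downarrow+a^2\rho_\uparrow^{7/3}F(\rho_\downarrow/\rho_\uparrow)\;,
\]
where $F$ is the explicit function in \cite[(1.7)]{GHNS24}, whose form we do not need.

\begin{theorem}[Huang--Yang Formula]\label{thm:HY}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\limsup_{L\to\infty}\frac{\langle\Psi,H_N\Psi\rangle}{L^3}\le e_{\mathrm{HY}}+C\rho^{\frac73+\frac19}\;,\qquad
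\lim_{L\to\infty}\frac{E_L(N_\uparrow,N_\downarrow)}{L^3}\ge e_{\mathrm{HY}}-C\rho^{\frac73+\frac1{120}}\;.
\]
\end{theorem}

The first bound is the trial state estimate that proves \cite[Theorem~1.2]{GHNS24}. The second is contained in \cite[Theorem~1.2]{GHNS25}.

\section{Preliminary Estimates}\label{sec:prelim}

\subsection{Estimates for Products of Fermionic Operators}

The first lemma is the key to $T_2$. Its point is that only the $L^2$-norm of the coefficient appears.

\begin{lemma}[Estimate for Cubic Terms]\label{lem:cubic}
Let $A_1,A_2,A_3$ be fields with pairwise disjoint sets of modes, whose symbols satisfy $|f_j|\le1$ and $\|f_j\|_2^2\le m$. Then for all $w\in L^2(\Lambda)$,
\[
\Big\|\int\di x\,w(x)A_1(x)A_2(x)A_3(x)\Big\|\le3m\,\|w\|_{L^2(\Lambda)}\;.
\]
\end{lemma}

\begin{proof}
Let $P:=A_1A_2A_3$ and $J:=\int\di x\,w(x)P(x)$. Since $J^*J\le\{J^*,J\}$, it suffices to bound the anticommutator. Put $Y_j:=A_j(x)^*A_j(y)$. By the CAR, $A_j(y)A_j(x)^*=\kappa_j-Y_j$, where $\kappa_j=\kappa_j(y-x)$ is the function with Fourier coefficients $|f_j|^2$. Each $Y_j$ commutes with the other two fields and their adjoints. Hence
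\[
\{P(x)^*,P(y)\}=Y_1Y_2Y_3+(\kappa_1-Y_1)(\kappa_2-Y_2)(\kappa_3-Y_3)\;.
\]
The product $Y_1Y_2Y_3$ cancels. Seven terms $\pm\kappa(y-x)X(x)^*X(y)$ remain, in which $\kappa$ is a product of $n\ge1$ of the $\kappa_j$ and $X$ is the product of the other $3-n$ fields. Thus $\|X(x)\|^2\le m^{3-n}$. Also $0\le\hat\kappa\le m^{n-1}$, because $\hat\kappa$ is a convolution of $n$ functions with $0\le\hat\kappa_j\le1$ and $L^{-3}\sum_k\hat\kappa_j(k)\le m$. For a unit vector $\psi$ and $\Phi(x):=w(x)X(x)\psi$, \eqref{eq:Plancherel} gives
\[
0\le\iint\di x\,\di y\,\kappa(y-x)\langle\Phi(x),\Phi(y)\rangle
=\sum_k\hat\kappa(k)\Big\|L^{-3/2}\int\di x\,e^{ik\cdot x}\Phi(x)\Big\|^2\le m^2\|w\|^2_{L^2(\Lambda)}\;.
\]
Therefore $\|J\psi\|^2\le7m^2\|w\|^2_{L^2(\Lambda)}$.
\end{proof}

For $T_1$ we need the number of particles of high momentum,
\[
\cN_>:=\sum_\sigma\sum_{|k|>3K}n_{k,\sigma}\;.
\]

\begin{lemma}[Estimate for Pair Operators]\label{lem:pair}
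Let $c_p:=\sum_rf_1(r+p)f_2(-r)\,\hat a_{r+p,\sigma}\hat a_{-r,\sigma}$, where $|f_1(k)|\le\ind(|k|>3K)$ and $|f_2(k)|\le\ind(k\in\BF^\sigma)$. Then
\[
c_pc_p^*\le c_p^*c_p+N\;,\qquad\sum_pc_p^*c_p\le N\cN_>\;.
\]
\end{lemma}

\begin{proof}
Different summands of $c_p$ involve disjoint pairs of modes, so
\[
[c_p,c_p^*]=\sum_r|f_1(r+p)f_2(-r)|^2\,(1-n_{r+p,\sigma}-n_{-r,\sigma})\le N\;.
\]
For the second bound it suffices to treat finitely many $p$, so we may assume that $f_1$ has finite support. Let $A_1,A_2$ be the fields with spin $\sigma$ and symbols $f_1,f_2$. Then $c_p=-\int\di x\,e^{-ip\cdot x}A_2(x)A_1(x)$ and $\|A_2(x)\|^2\le N/L^3$. Using \eqref{eq:Plancherel} twice,
\[
\sum_p\|c_p\psi\|^2=L^3\int\di x\,\|A_2(x)A_1(x)\psi\|^2\le N\int\di x\,\|A_1(x)\psi\|^2\le N\langle\psi,\cN_>\psi\rangle\;.\qedhere
\]
\end{proof}

\subsection{Integral Representation of \texorpdfstring{$B_2$}{B2}}

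We write $B_2$ as a superposition of products of four fields. Let $\sigma_1=\sigma_2={\uparrow}$ and $\sigma_3=\sigma_4={\downarrow}$. Let $S_j:=\BF^{\sigma_j}$ for $j=2,4$ and $S_j:=\{k\in\Lambda^*:|k|\le6K\}\setminus\BF^{\sigma_j}$ for $j=1,3$. For $\omega=(t,y)\in(0,\infty)\times\Lambda$, let $A_{j,\omega}$ be the field with spin $\sigma_j$ and symbol
\[
f_{j,\omega}(k):=\ind(k\in S_j)\,\exp\Big(-t\big||k|^2-(\kFL^{\sigma_j})^2\big|-\frac{t\varepsilon}2\Big)\times\begin{cases}1&\text{for }j=1,2\,,\\ e^{ik\cdot y}&\text{for }j=3,4\,.\end{cases}
\]
The four fields have disjoint sets of modes, and
\begin{equation}\label{eq:symbols}
|f_{j,\omega}|\le1\;,\qquad\|f_{2,\omega}\|_2^2\le2\rho\;,\qquad\|f_{4,\omega}\|_2^2\le2\rho\;.
\end{equation}
Put $m(\omega):=\max_j\|f_{j,\omega}\|_2^2$. We abbreviate $\di\mu:=8\pi a\,\chi_<(y)\,\di t\,\di y$, where $\chi_<$ is the real function with Fourier coefficients $\widehat\chi_<$, and we write $\di|\mu|$ when $\chi_<$ is replaced by $|\chi_<|$.

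\begin{lemma}[Integration over $t$ and $y$]\label{lem:rep}
We have
\begin{equation}\label{eq:rep}
B_2=\int\di\mu\int\di x\,A_{1,\omega}(x)A_{2,\omega}(x)A_{3,\omega}(x)A_{4,\omega}(x)\;,\qquad\int\di|\mu|\,m(\omega)\le CK\;.
\end{equation}
\end{lemma}

\begin{proof}
The $x$-integral forces the four momenta to add up to zero, so they can be written as $r+p$, $-r$, $r'-p$, $-r'$. The $y$-integral then gives $\widehat\chi_<(p)$, and the $t$-integral gives the denominator in \eqref{eq:B2}. The restriction $|k|\le6K$ is automatic because $|p|\le5K$. This proves the identity.

By Poisson summation, $\chi_<$ is the periodization of $K^3\check\zeta(K\,\cdot)$ for a fixed Schwartz function $\check\zeta$. Hence $\|\chi_<\|_{L^1(\Lambda)}\le C$. The norm $\|f_{j,\omega}\|_2$ does not depend on $y$, and with $\sigma=\sigma_j$,
\[
\int_0^\infty\di t\,\|f_{j,\omega}\|_2^2\le\frac1{L^3}\sum_{|k|\le6K}\frac1{2\big||k|^2-(\kFL^\sigma)^2\big|+\varepsilon}
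\;\xrightarrow{L\to\infty}\;\frac1{2\pi^2}\int_0^{6K}\frac{s^2\,\di s}{2|s^2-(\kF^\sigma)^2|+\varepsilon}\;.
\]
For $s\ge2\kF^\sigma$ the integrand is at most $1$. The range $s\le2\kF^\sigma$ contributes at most $C\kF^\sigma\log(1+6(\kF^\sigma)^2/\varepsilon)\le C\rho^{1/3}|\log\rho|\le CK$.
\end{proof}

\section{Many-Body Analysis}\label{sec:manybody}

To a vector $\psi\in\cF_0$, not necessarily normalized, we associate the step function
\[
\nu[\psi](q,\sigma):=\|\hat a_{[q],\sigma}\psi\|^2\qquad\text{on }\RRR^3\times\{\uparrow,\downarrow\}\;.
\]
In this section $\|\cdot\|_{L^1}$ and $\|\cdot\|_{L^2}$ refer to that space, on which we also regard $n^{\Bel}$ as a function. We will show that
\[
n^{\Bel}\approx\nu[B_2^*\Omega]\approx\nu[T_2\Omega]\approx\nu[T_1T_2\Omega]
\]
in $L^1$, each time with an error of order $\rho^2/K=\rho^{16/9}=\rho^{5/3+1/9}$. From Lemma~\ref{lem:Bel} we use
\begin{equation}\label{eq:fromA}
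\|n^{\Bel}\|_{L^1}\le C\rho^{\frac53}\;,\qquad n^{\Bel}_\sigma(q)\le\frac{C\rho^2}{|q|^4}\;,\qquad\int_{\RRR^3}\di q\int_{\Gamma_\sigma(q)}\frac{\di q'\di r'}{\cE^{5/2}}\le C\rho^{\frac43}\;.
\end{equation}

\subsection{Analysis of \texorpdfstring{$B_2^*\Omega$}{B2* Omega}}

\begin{proposition}\label{pro:lead}
We have $\|\nu[B_2^*\Omega]-n^{\Bel}\|_{L^1}\le C\rho^{16/9}$.
\end{proposition}

\begin{proof}
The non-zero vectors $b^*_{-p,r',\downarrow}b^*_{p,r,\uparrow}\Omega$ are distinct elements of the occupation number basis, up to sign. So $\|\hat a_{q,\uparrow}B_2^*\Omega\|^2$ is the sum of the squared coefficients in \eqref{eq:B2} over the triples with $q=r+p$ or $q=-r$. The same holds for spin $\downarrow$ after the exchange $(p,r,r')\to(-p,r',r)$. In the variables \eqref{eq:subst},
\[
\|\hat a_{q,\sigma}B_2^*\Omega\|^2=\frac{a^2}{\pi^4}\,\frac{(2\pi)^6}{L^6}\sum_{q',r'}\frac{\widehat\chi_<(p)^2}{(\cE+2\varepsilon)^2}\;,
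\]
where the sum is subject to the constraints of $\Gamma_\sigma(q)$, with the lattice Fermi balls. As a step function of $(q,q',r')\in\RRR^9$, the constrained summand is bounded by $\varepsilon^{-2}$, is supported in a fixed bounded set, and converges almost everywhere as $L\to\infty$. By dominated convergence, $\nu[B_2^*\Omega]$ tends in $L^1$ to
\[
\frac{a^2}{\pi^4}\int_{\Gamma_\sigma(q)}\frac{\widehat\chi_<(p)^2}{(\cE+2\varepsilon)^2}\,\di q'\di r'\;.
\]

It remains to remove the regularizations. Since $1-(1+s)^{-2}\le\min\{1,2s\}\le\sqrt{2s}$ for $s\ge0$,
\[
0\le\frac1{\cE^2}-\frac{\widehat\chi_<(p)^2}{(\cE+2\varepsilon)^2}\le\frac{2\varepsilon^{1/2}}{\cE^{5/2}}+\frac{\ind(|p|\ge4K)}{\cE^2}\;.
\]
By \eqref{eq:fromA}, the first term on the right integrates to at most $C\varepsilon^{1/2}\rho^{4/3}=C\rho^{5/3+\delta/2}\le C\rho^{16/9}$. In the second term, one of $q,q'$ lies in the Fermi ball, so $\cE\ge(|p|-\kF^\sigma)^2-(\kF^\sigma)^2\ge|p|^2/2$. Integrating over that momentum, over $r'$ and over $p$ gives at most $C\rho^2\int_{|p|\ge4K}|p|^{-4}\di p\le C\rho^2/K$.
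\end{proof}

\subsection{Analysis of \texorpdfstring{$T_2$}{T2}}

\begin{proposition}\label{pro:T2}
We have $\|\nu[T_2\Omega]-\nu[B_2^*\Omega]\|_{L^1}\le C\rho^{16/9}$.
\end{proposition}

\begin{proof}
Let $DX:=[X,B_2-B_2^*]$. This map obeys the Leibniz rule, and $D(X^*)=(DX)^*$. Let $P_{j,\omega}(x)$ be the product in \eqref{eq:rep} with its $j$-th factor omitted.

\medskip\noindent\underline{One commutator.} Let $A$ be any field, with symbol $f$. By the CAR and \eqref{eq:rep},
\begin{equation}\label{eq:DA}
D(A(z)^*)=[A(z)^*,B_2]=\sum_{j=1}^4(-1)^{j-1}\int\di\mu\int\di x\,\{A(z)^*,A_{j,\omega}(x)\}\,P_{j,\omega}(x)\;.
\end{equation}
The anticommutator is a scalar function of $x$ whose Fourier coefficients have modulus at most $|f\,f_{j,\omega}|\le|f|$. So its $L^2(\Lambda)$-norm is at most $\|f\|_2$. Lemmas~\ref{lem:cubic} and~\ref{lem:rep} give
\begin{equation}\label{eq:gain}
\|DA(z)\|\le12\,\|f\|_2\int\di|\mu|\,m(\omega)\le CK\,\|A(z)\|\;.
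\end{equation}

\noindent\underline{Two commutators.} Each $P_{j,\omega}$ contains $A_{2,\omega}$ or $A_{4,\omega}$. By the Leibniz rule, \eqref{eq:gain} and \eqref{eq:symbols},
\begin{equation}\label{eq:DP}
\|DP_{j,\omega}(x)\|\le CK\prod_{i\ne j}\|f_{i,\omega}\|_2\le CK\rho^{1/2}\,m(\omega)\;.
\end{equation}
Now use \eqref{eq:DA} for the field with spin $\sigma$ and symbol $L^{3/2}\ind_{\{k\}}$, for which $A(0)=\hat a_{k,\sigma}$. Taking adjoints and applying $D$ again,
\[
D^2\hat a_{k,\sigma}=\sum_{j:\,\sigma_j=\sigma}(-1)^{j-1}\int\di\mu\;\overline{f_{j,\omega}(k)}\;L^{-3/2}\int\di x\,e^{-ik\cdot x}\big(DP_{j,\omega}(x)\big)^*\;.
\]
Let $\psi$ be a unit vector. Minkowski's inequality, $|f_{j,\omega}|\le1$ and \eqref{eq:Plancherel}, followed by \eqref{eq:DP} and \eqref{eq:rep}, give
\begin{equation}\label{eq:D2}
\Big(\frac1{L^3}\sum_{k,\sigma}\|(D^2\hat a_{k,\sigma})\psi\|^2\Big)^{\frac12}\le\sum_{j=1}^4\int\di|\mu|\,\sup_x\|DP_{j,\omega}(x)\|\le CK^2\rho^{\frac12}=C\rho^{\frac{17}{18}}\;.
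\end{equation}

\noindent\underline{Taylor expansion.} We have $\partial_\lambda(T_{2;\lambda}^*XT_{2;\lambda})=T_{2;\lambda}^*(DX)T_{2;\lambda}$. Since $\hat a_{k,\sigma}\Omega=0$ and $(D\hat a_{k,\sigma})\Omega=-\hat a_{k,\sigma}B_2^*\Omega$, Taylor's formula reads
\[
T_2^*\hat a_{k,\sigma}T_2\Omega=-\hat a_{k,\sigma}B_2^*\Omega+\int_0^1\di\lambda\,(1-\lambda)\,T_{2;\lambda}^*(D^2\hat a_{k,\sigma})T_{2;\lambda}\Omega\;.
\]
Put $u:=\nu[T_2\Omega]^{1/2}$ and $v:=\nu[B_2^*\Omega]^{1/2}$. The triangle inequality and \eqref{eq:D2} with $\psi=T_{2;\lambda}\Omega$ yield $\|u-v\|_{L^2}\le C\rho^{17/18}$. Proposition~\ref{pro:lead} and \eqref{eq:fromA} yield $\|v\|_{L^2}\le C\rho^{5/6}$. Hence
\[
\|u^2-v^2\|_{L^1}\le\|u-v\|_{L^2}\|u+v\|_{L^2}\le C\rho^{\frac{17}{18}+\frac56}=C\rho^{\frac{16}9}\;.\qedhere
\]
\end{proof}

\subsection{Analysis of \texorpdfstring{$T_1$}{T1}}

\begin{proposition}\label{pro:T1}
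We have $\|\nu[T_1T_2\Omega]-\nu[T_2\Omega]\|_{L^1}\le C\rho^{16/9}$.
\end{proposition}

\begin{proof}
Let $\phi:=\hat\varphi\,\widehat\chi_>$. By \eqref{eq:phi}, $\|\phi\|_\infty\le CK^{-2}$ and $\sum_p|\phi(p)|^2\le CL^3/K$. Consider any operator
\[
Q=\frac1{L^3}\sum_p\phi(p)\,c_p\,c'_{-p}\;,
\]
where $c_p$ and $c'_p$ are two families as in Lemma~\ref{lem:pair}. For a unit vector $\psi\in\cF_0$, the Cauchy--Schwarz inequality and that lemma give
\begin{equation}\label{eq:Q}
\begin{aligned}
|\langle\psi,Q\psi\rangle|&\le\frac1{L^3}\sum_p\Big(\rho\,|\phi(p)|^2\|c_p^*\psi\|^2+\rho^{-1}\|c'_{-p}\psi\|^2\Big)\\
&\le\frac N{L^3}\Big(\rho\sum_p|\phi(p)|^2+\big(\rho\|\phi\|_\infty^2+\rho^{-1}\big)\langle\psi,\cN_>\psi\rangle\Big)\\
&\le C\big(L^3\rho^{\frac{16}9}+\langle\psi,\cN_>\psi\rangle\big)\;,
\end{aligned}
\end{equation}
where we used $\rho^2K^{-4}\le1$.

On the support of $\phi$ we have $|p|\ge4K$, so $|r\pm p|>3K$ for $r$ in either Fermi ball. Thus $B_1$ is of the form $Q$. Let $\cN_h:=\sum_{k,\sigma}h(k,\sigma)n_{k,\sigma}$ with $-1\le h\le1$. Since $[\cN_h,\hat a_{k,\sigma}]=-h(k,\sigma)\hat a_{k,\sigma}$, the commutator $[\cN_h,B_1]$ is a sum of four operators of the form $Q$. For $\xi_\lambda:=T_{1;\lambda}T_2\Omega$ we obtain
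\begin{equation}\label{eq:Gronwall}
\big|\partial_\lambda\langle\xi_\lambda,\cN_h\xi_\lambda\rangle\big|=2\big|\mathrm{Re}\,\langle\xi_\lambda,[\cN_h,B_1]\xi_\lambda\rangle\big|\le C\big(L^3\rho^{\frac{16}9}+\langle\xi_\lambda,\cN_>\xi_\lambda\rangle\big)\;.
\end{equation}
At $\lambda=0$, Propositions~\ref{pro:lead} and~\ref{pro:T2} together with \eqref{eq:fromA} give
\[
\frac{(2\pi)^3}{L^3}\langle\xi_0,\cN_>\xi_0\rangle\le C\rho^{\frac{16}9}+\sum_\sigma\int_{|q|>2K}n^{\Bel}_\sigma(q)\,\di q\le C\rho^{\frac{16}9}\;.
\]
Apply \eqref{eq:Gronwall} first with $\cN_h=\cN_>$. Gr\"onwall's lemma gives $\langle\xi_\lambda,\cN_>\xi_\lambda\rangle\le CL^3\rho^{16/9}$ for $0\le\lambda\le1$. So the right-hand side of \eqref{eq:Gronwall} is at most $CL^3\rho^{16/9}$ for every $h$. Now let $h$ be the sign of $\nu[\xi_1]-\nu[\xi_0]$ and integrate over $\lambda\in[0,1]$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

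\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\langle\Psi,H_N\Psi\rangle\ge E_L(N_\uparrow,N_\downarrow)$, Theorem~\ref{thm:HY} gives \eqref{eq:energy}.

Adding Propositions~\ref{pro:lead}, \ref{pro:T2} and~\ref{pro:T1}, we find
\[
\|\nu[T_1T_2\Omega]-n^{\Bel}\|_{L^1}\le C\rho^{16/9}\;.
\]
The operator $R^*n^{\exc}_{k,\sigma}R$ equals $n_{-k,\sigma}$ for $k\in\BF^\sigma$ and $n_{k,\sigma}$ otherwise. So, up to a null set, $\langle\Psi,n^{\exc}_{[q],\sigma}\Psi\rangle$ arises from $\nu[T_1T_2\Omega](q,\sigma)$ by the reflection $q\mapsto-q$ on the union of the cells of $\BF^\sigma$. This reflection preserves both Lebesgue measure and $n^{\Bel}_\sigma$, which proves \eqref{eq:L1}.

Next,
\begin{align*}
\langle\Psi,n^{\exc}_{g,\sigma}\Psi\rangle-n^{\Bel}_{g,\sigma}
&=\int_{\RRR^3}g_L([q])\Big(\langle\Psi,n^{\exc}_{[q],\sigma}\Psi\rangle-n^{\Bel}_\sigma(q)\Big)\di q\\
&\quad+\int_{\RRR^3}\big(g_L([q])-g(q)\big)\,n^{\Bel}_\sigma(q)\,\di q\;.
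\end{align*}
The first integral is controlled by \eqref{eq:L1}. The second tends to zero by \eqref{eq:sampling} and dominated convergence. This proves \eqref{eq:main}, for each spin and for the sum.

Finally, for comparable densities Lemma~\ref{lem:Bel} bounds $n^{\Bel}_\sigma(q)$ above and below by constant multiples of $(\kF^\sigma)^2(1+|q/\kF^\sigma|^4)^{-1}$. Multiplying by $g(q)\ge0$, integrating and substituting $q=\kF^\sigma p$ gives \eqref{eq:twosided}.
\end{proof}

\appendix
\section{Estimates of Belyakov-Type Integrals}

\begin{lemma}\label{lem:Bel}
Let $\kF:=\max\{\kF^\uparrow,\kF^\downarrow\}$. For $|q|\ne\kF^\sigma$ and $s\in\{2,5/2\}$,
\[
\mathrm I_s(q):=\int_{\Gamma_\sigma(q)}\frac{\di q'\di r'}{\cE^s}\le\frac{C\kF^{6-2s}}{1+|q/\kF|^4}
\]
with a universal constant $C$. If $C_0^{-1}\le\rho_\uparrow/\rho_\downarrow\le C_0$, then also $\mathrm I_2(q)\ge c\,\kF^2(1+|q/\kF|^4)^{-1}$, with $c$ depending only on $C_0$.
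\end{lemma}

\begin{proof}
By scaling we may assume $\kF=1$. Write $k_1:=\kF^\sigma\le1$ and $k_2:=\kF^{\sigma^\perp}\le1$, and recall that $p=q-q'$. On $\Gamma_\sigma(q)$, the energy $\cE$ is the sum of the two positive numbers $\big||q|^2-|q'|^2\big|$ and $|r'-p|^2-|r'|^2=|p|^2-2p\cdot r'$.

\medskip\noindent\underline{Volume bound.} We claim that for all $\lambda>0$,
\begin{equation}\label{eq:volume}
\big|\{(q',r')\in\Gamma_\sigma(q):\cE\le\lambda\}\big|\le2\pi^2\lambda^3\;.
\end{equation}
Fix $q'$. The condition $0<|p|^2-2p\cdot r'\le\lambda$ confines $r'$ to a slab of width $\lambda/(2|p|)$. Together with $|r'|<k_2<|r'-p|$, it also confines $r'$ to the shell $k_2^2-\lambda<|r'|^2<k_2^2$. Every plane meets this shell in a set of area at most $\pi\lambda$. So the admissible $r'$ have volume at most $\pi\lambda^2/(2|q-q'|)$.

By Newton's theorem, the average of $|q-q'|^{-1}$ over the sphere $|q'|=t$ is $1/\max\{t,|q|\}\le1/t$. Moreover $|t^2-|q|^2|\le\lambda$. The volume in \eqref{eq:volume} is therefore at most
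\[
\frac{\pi\lambda^2}2\int_0^\infty\ind\big(|t^2-|q|^2|\le\lambda\big)\,4\pi t\,\di t\le2\pi^2\lambda^3\;.
\]

\noindent\underline{Upper bound.} One of $q,q'$ lies in the unit ball, so
\begin{equation}\label{eq:coercive}
\cE\ge|q|^2+|q'|^2-2\;.
\end{equation}
In particular the region $\cE\le1$ is empty for $|q|^2>3$. For other $q$, by \eqref{eq:volume}, it contributes at most
\[
\sum_{n=0}^\infty2^{(n+1)s}\cdot2\pi^2\,2^{-3n}\le C\;.
\]
In the region $\cE>1$, \eqref{eq:coercive} gives $4\cE\ge1+|q|^2+|q'|^2$. Since $|r'|<1$ and $s\ge2$, this region contributes at most $C\int(1+|q|^2+|q'|^2)^{-2}\,\di q'$. The last integral is bounded uniformly in $q$. For $|q|>1$ it runs only over $|q'|<1$, and is then at most $C|q|^{-4}$.

\medskip\noindent\underline{Lower bound.} Now $k_1,k_2\ge c_0:=C_0^{-1/3}$. Keep only those $q'$ on the side opposite to $q$ that satisfy $|q'|<2k_1$ and $|q-q'|\ge k_1/2$. Their volume is at least $\frac78\cdot\frac{4\pi}3k_1^3$. For each such $q'$, the half shell
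\[
\big\{r':\ r'\cdot p\le0\,,\ \ k_2^2-c_0^2/4<|r'|^2<k_2^2\big\}
\]
is admissible, because there $|r'-p|^2\ge|r'|^2+|p|^2>k_2^2$. Its volume is at least $c$. On the set of $(q',r')$ so obtained, $\cE\le C(1+|q|^2)$. Hence $\mathrm I_2(q)\ge c(1+|q|^4)^{-1}$.
\end{proof}

\begin{thebibliography}{BNPSS20}
\footnotesize

\bibitem[Bell62]{Bell62} J.~S. Bell, ``On a conjecture of C.~N. Yang'', \emph{Phys. Lett.} \textbf{2} (1962), 116.

\bibitem[Bel61]{Bel61} V.~A. Belyakov, ``The momentum distribution of particles in a dilute Fermi gas'', \emph{Sov. Phys. JETP} \textbf{13} (1961), 850--851.

\bibitem[BGLL26]{BGLL26} N. Benedikter, E.~L. Giacomelli, A.~B. Lauritsen and S. Lill, ``Mesoscopic observables of the dilute Fermi gas at low energy'', arXiv:2602.12067 (2026).

\bibitem[BNPSS20]{BNPSS20} N. Benedikter, P.~T. Nam, M. Porta, B. Schlein and R. Seiringer, ``Optimal upper bound for the correlation energy of a Fermi gas in the mean-field regime'', \emph{Commun. Math. Phys.} \textbf{374} (2020), 2097--2150.

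\bibitem[Chr24]{Chr24} M.~R. Christiansen, ``Hilbert--Schmidt estimates for fermionic 2-body operators'', \emph{Commun. Math. Phys.} \textbf{405} (2024); arXiv:2305.00834.

\bibitem[CHN23]{CHN23} M.~R. Christiansen, C. Hainzl and P.~T. Nam, ``The Gell-Mann--Brueckner formula for the correlation energy of the electron gas: a rigorous upper bound in the mean-field regime'', \emph{Commun. Math. Phys.} \textbf{401} (2023), 1469--1529.

\bibitem[FGHP21]{FGHP21} M. Falconi, E.~L. Giacomelli, C. Hainzl and M. Porta, ``The dilute Fermi gas via Bogoliubov theory'', \emph{Ann. Henri Poincar\'e} \textbf{22} (2021), 2283--2353.

\bibitem[GNRS20]{GNRS20} M. Gebert, B. Nachtergaele, J. Reschke and R. Sims, ``Lieb--Robinson bounds and strongly continuous dynamics for a class of many-body fermion systems in $\RRR^d$'', \emph{Ann. Henri Poincar\'e} \textbf{21} (2020), 3609--3637.

\bibitem[GHNS24]{GHNS24} E.~L. Giacomelli, C. Hainzl, P.~T. Nam and R. Seiringer, ``The Huang--Yang formula for the low-density Fermi gas: upper bound'', \emph{Commun. Pure Appl. Math.} (2026), doi:10.1002/cpa.70040; arXiv:2409.17914.

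\bibitem[GHNS25]{GHNS25} E.~L. Giacomelli, C. Hainzl, P.~T. Nam and R. Seiringer, ``The Huang--Yang conjecture for the low-density Fermi gas'', arXiv:2505.22340 (2025).

\bibitem[HY57]{HY57} K. Huang and C.~N. Yang, ``Quantum-mechanical many-body problem with hard-sphere interaction'', \emph{Phys. Rev.} \textbf{105} (1957), 767--775.

\bibitem[LSS05]{LSS05} E.~H. Lieb, R. Seiringer and J.~P. Solovej, ``Ground-state energy of the low-density Fermi gas'', \emph{Phys. Rev. A} \textbf{71} (2005), 053605.

\bibitem[Lut61]{Lut61} J.~M. Luttinger, ``Analytic properties of single-particle propagators for many-fermion systems'', \emph{Phys. Rev.} \textbf{121} (1961), 942--949.

\bibitem[SM80]{SM80} R. Sartor and C. Mahaux, ``Self-energy, momentum distribution, and effective masses of a dilute Fermi gas'', \emph{Phys. Rev. C} \textbf{21} (1980), 1546--1567; erratum, \emph{ibid.} \textbf{25} (1982), 677.

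\end{thebibliography}
\end{document}
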